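\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\prf{\noindent{\bf Proof}.\ }
\def\bull{\hfill\vrule height .9ex width .8ex depth -.1ex\medskip}
\def\tm#1{\item[{\rm (#1)}]}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}
\def\mQ{{\mathbb Q}}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On primitive vertex-transitive schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
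An association scheme is called vertex-transitive if its automorphism group is transitive; Schur rings correspond to the case in which this group has a regular subgroup. We prove that for almost all $n$ every primitive vertex-transitive scheme of degree~$n$, schurian or not, has rank~$2$. We also prove that for almost all $n$ every transitive $2$-closed group of degree~$n$ contains a semiregular cyclic subgroup with $(\log n)^{o(1)}$ orbits.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a transitive permutation group on a finite set $\Omega$. Its orbits on $\Omega\times\Omega$ form an association scheme $\inv(\Gamma)$, and the schemes obtained in this way are called {\it schurian}. By merging some of these orbits one may get another scheme, a {\it fusion} of $\inv(\Gamma)$. The fusions of schurian schemes are exactly the schemes with a transitive automorphism group, and we call them {\it vertex-transitive}. When $\Gamma$ is regular, they are the Cayley schemes over $\Gamma$ or, in algebraic language, the Schur rings (S-rings) over~$\Gamma$.\medskip

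Schur introduced these rings in~\cite{Sch} and, according to Wielandt~\cite{W69}, long believed all of them to be schurian. Ponomarenko and Vasil'ev~\cite{PV} showed how far this is from the truth: a group all of whose S-rings are schurian is metabelian, and its order has at most seven prime divisors. (The abelian groups with this property have now been classified~\cite{Ry}.) In particular, for almost all $n$ every group of order $n$ carries a non-schurian S-ring. Here and below ``almost all'' refers to a set of natural density~$1$.\medskip

The objects Schur needed, however, were the primitive ones. His aim was to show that certain groups admit no primitive fusion except the trivial one, of rank~$2$. He and Wielandt did this for the abelian groups of composite order with a nontrivial cyclic Sylow subgroup. The method was then extended to dihedral groups and a few other families \cite[\S25]{W64}, and more recently to central S-rings~\cite{CMP}. For groups that need not be regular, there are the combinatorial arguments of Wielandt and Neumann for the degrees $2p$ and $3p$, see~\cite{AC}.\medskip

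For schurian schemes much more is known. Using the classification of finite simple groups, Cameron, Neumann and Teague~\cite{CNT} proved that for almost all $n$ the only primitive groups of degree $n$ are $\sym(n)$ and $\alt(n)$. This says nothing about non-schurian schemes, because the automorphism group of a primitive scheme may be transitive and imprimitive; the scheme of the Shrikhande graph is an example. Our main result shows that the schurity assumption can be removed. Thus for almost all degrees the primitive case of Schur's conjecture is true, and it is true over every transitive group.

\begin{theorem}\label{main}
For almost all $n$, every primitive vertex-transitive scheme of degree~$n$ has rank~$2$.
\end{theorem}

Neither commutativity nor a bound on the rank is assumed. There are infinitely many exceptional degrees, for instance the large primes, squares and triangular numbers. One should not expect to drop transitivity, since doubly regular tournaments give primitive schemes of rank~$3$ and are conjectured to exist for all $n\equiv 3\pmod 4$.

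\begin{corollary}\label{graphs}
For almost all $n$, there is no vertex-transitive doubly regular tournament on $n$ vertices, and every vertex-transitive graph $X$ on $n$ vertices that is neither complete nor empty has an imprimitive coherent closure. In particular,
\begin{enumerate}
\tm{1} if $X$ is strongly regular, then $X$ or its complement is a disjoint union of cliques,
\tm{2} if $X$ is distance-regular, then it is a cycle, bipartite or antipodal.
\end{enumerate}
\end{corollary}

The first step of the proof is of independent interest. Maru\v{s}i\v{c}~\cite{Mar} asked whether every vertex-transitive digraph has a nontrivial semiregular automorphism. The corresponding statement for transitive $2$-closed groups is known as the polycirculant conjecture~\cite{CGJ}; for square-free degrees it was proved in~\cite{DMMN}. Our second result gives, for almost all degrees, a semiregular element of nearly the largest conceivable order.

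\begin{theorem}\label{semi}
Let $\xi(n)\to\infty$. For almost all $n$, every transitive $2$-closed group of degree $n$ contains a semiregular cyclic subgroup with at most $(\log\log n)^{\xi(n)}$ orbits.
\end{theorem}

Theorem~\ref{semi} follows from an analysis of typical integers (Section~\ref{sec3}) and of minimal transitive groups (Section~\ref{sec4}). To prove Theorem~\ref{main} we choose a large prime divisor $p$ of $n$ and consider a Sylow $p$-subgroup of a minimal transitive group of automorphisms. If it is not normal, then the scheme has a basis relation that covers almost all pairs. Whether it is normal or not, we find a graph whose eigenvalues are rational functions of~$p$. For most $p$ these cannot be integers unless the graph is complete (Section~\ref{sec6}). The classification of finite simple groups enters only through Lemma~\ref{cnt}.\medskip

Several ideas come from earlier work. Comparing eigenvalues with traces of automorphisms goes back to Wielandt's theorem on degree $2p$ and to Higman; for strongly regular Cayley graphs see~\cite{ST,NS}. Corollary~\ref{galois} plays the role of Schur's theorem on multipliers, and distinguishing numbers are due to Babai~\cite{Bab}. Lemma~\ref{close} is a standard device in the study of $2$-closed groups, cf.~\cite{DMMN,DS}. That an abstract group of typical order has a large cyclic subgroup was known to Erd\H{o}s and P\'alfy~\cite{EP}. We use~\cite{DM,W64} as references for permutation groups and~\cite{Asch,Gor} for abstract groups.\medskip

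{\bf Notation.} The letters $p$ and $q$ always denote primes.

The number of divisors and Euler's function are denoted by $\tau$ and $\varphi$, and $\zeta_d$ is a primitive $d$th root of unity.

The pointwise stabilizer of a set $\Delta$ in a group $K$ is denoted by $K_{(\Delta)}$, and the group induced on an invariant set $\Delta$ by $K^\Delta$.

The largest permutation group that has the same orbits on $\Omega\times\Omega$ as $K$ is denoted by $K^{(2)}$. The group $K$ is $2$-closed if $K=K^{(2)}$.

A permutation is identified with its permutation matrix.

We write $f\ll g$ for $f=O(g)$.

\section{Schemes and traces of automorphisms}\label{sec2}

Let $|\Omega|=n$, and let $\cR$ be a partition of $\Omega\times\Omega$ that contains the diagonal $1_\Omega$ and is closed under the transposition $R\mapsto R^*$. The pair $\cX=(\Omega,\cR)$ is a {\it scheme} of degree $n$ and rank $|\cR|$ if the complex span $\cA$ of the adjacency matrices $A(R)$, $R\in\cR$, is an algebra. The elements of $\cR$ are the {\it basis relations}, and their unions are the {\it relations} of~$\cX$. Every relation $R$ is regular, and its valency is denoted by $k_R$. The scheme is {\it primitive} if no relation other than $1_\Omega$ and $\Omega\times\Omega$ is an equivalence. In this case every symmetric relation not contained in $1_\Omega$ is a connected graph. The group $\aut(\cX)$ consists of the permutations that preserve every basis relation. It is $2$-closed and commutes with~$\cA$.\medskip

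Denote by $\pr$ the orthogonal projection of the full matrix algebra onto $\cA$ with respect to the inner product $\langle X,Y\rangle=\tr(XY^*)$. Thus $\pr X$ is obtained by averaging the entries of $X$ over each basis relation. For a permutation $g$, let $f_R(g)$ be the proportion of the points $\alpha$ with $(\alpha,\alpha^g)\in R$. Then
\begin{equation}\label{prg}
\pr g=\sum_{R\in\cR}\frac{f_R(g)}{k_R}A(R)\quad\text{and}\quad
\langle\pr g,\pr g'\rangle=n\sum_{R\in\cR}\frac{f_R(g)f_R(g')}{k_R}.
\end{equation}
Let $E_i$ be the primitive central idempotents of $\cA$. Each function $\chi_i(g)=\tr(gE_i)$ is a character of $\aut(\cX)$.

\begin{lemma}\label{proj}
If $g\in\aut(\cX)$, then $\pr g=\sum_i\frac{\chi_i(g)}{\chi_i(1)}E_i$.
\end{lemma}
\prf The algebra $\cA$ is closed under taking adjoints, so $\pr$ is a homomorphism of $\cA$-bimodules. Since $g$ commutes with $\cA$, the matrix $\pr g$ lies in the center of~$\cA$. Its coefficients are found by taking inner products with the Hermitian idempotents~$E_i$.\bull

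\begin{corollary}\label{galois}
Let $g,g'\in\aut(\cX)$, and let $u$ be an integer coprime to the orders of $g$ and~$g'$. Then $\langle\pr g^u,\pr g'^{\,u}\rangle=\langle\pr g,\pr g'\rangle$.
\end{corollary}
\prf By Lemma~\ref{proj} the right-hand side equals $\sum_i\chi_i(g)\overline{\chi_i(g')}/\chi_i(1)$, and by~\eqref{prg} it is rational. Apply the Galois automorphism that raises the relevant roots of unity to the power~$u$.\bull

Suppose now that $\aut(\cX)$ has a semiregular cyclic subgroup $C$ of order $v$ with $h$ orbits. Then the permutation module of $C$ decomposes as
\begin{equation}\label{module}
\mQ\Omega\simeq\bigoplus_{d\mid v}\mQ(\zeta_d)^h,
\end{equation}
so it is a direct sum of $h\tau(v)$ irreducible modules.

A point $\gamma$ {\it distinguishes} $\alpha$ and $\beta$ if $(\gamma,\alpha)$ and $(\gamma,\beta)$ lie in different basis relations. Denote the number of such points by $\dist(\alpha,\beta)$. It satisfies the triangle inequality. Being expressible through the structure constants of $\cA$, it depends only on the basis relation containing $(\alpha,\beta)$.

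\begin{lemma}\label{dominant}
Let $\cX$ be primitive, let $C$ be as above, and let $1\ne K\le\aut(\cX)$. Suppose that $\dist(\alpha,\beta)\le\kappa n$ whenever $\alpha$ and $\beta$ lie in the same $K$-orbit. Then $\cX$ has a basis relation of valency at least $(1-h\tau(v)\kappa)n$.
\end{lemma}
\prf Set $X=|K|^{-1}\sum_{g\in K}\pr g$. This is a symmetric matrix with nonnegative rational entries. Its support $T$ is the union of the basis relations that contain a pair of points from one $K$-orbit. Hence $T$ is connected, and $\dist(\alpha,\beta)\le\kappa n$ for all $(\alpha,\beta)\in T$.

By Lemma~\ref{proj} the eigenvalues of $X$ are the numbers $|K|^{-1}\sum_{g}\chi_i(g)/\chi_i(1)$, which are rational. So the eigenspaces of $X$ are defined over $\mQ$. They are $C$-invariant, and by~\eqref{module} there are at most $w=h\tau(v)$ of them. Thus every power of $X$ is a linear combination of $I,X,\ldots,X^{w-1}$, and the diameter of $T$ is less than~$w$. It follows that $\dist(\alpha,\beta)\le w\kappa n$ for all $\alpha,\beta\in\Omega$.

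Fix $\alpha$ and count the pairs $(\beta,\gamma)$ such that $\gamma$ does not distinguish $\alpha$ and $\beta$. This gives $\sum_Rk_R^2\ge(1-w\kappa)n^2$. Since $\sum_Rk_R=n$, the lemma follows.\bull

\section{Typical degrees}\label{sec3}

Denote by $\cE$ the set of all $d$ for which there is a primitive group of degree $d$ that neither contains $\alt(d)$ nor is a solvable group of prime degree. Affine groups, product actions and actions on pairs show that $\cE$ contains every number greater than $10$ that is a proper prime power, a square, or of the form $d(d-1)/2$.

\begin{lemma}\label{cnt}
The set $\cE$ has $O(\sqrt t)$ elements $d\le t$ that are not of the form $q+1$.
\end{lemma}
\prf By the main theorem of~\cite{CNT}, the number of $d\le t$ for which some primitive group of degree $d$ does not contain $\alt(d)$ is $2\pi(t)+O(\sqrt t)$, where $\pi(t)$ is the number of primes up to~$t$. The groups $\AGL_1(q)$ and $\PSL_2(q)$, $q\ge5$, show that $q$ and $q+1$ are such degrees. So there are only $O(\sqrt t)$ others.

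It remains to count the primes in $\cE$. A nonsolvable transitive group of prime degree $d$ contains $\alt(d)$ unless $d=11$, $d=23$, or $d=(r^m-1)/(r-1)$ for a prime power $r$ and some $m\ge2$ \cite[Sections~3.5 and~7.7]{DM}. There are $O(\sqrt t)$ such primes up to~$t$, since $m=2$ forces $r$ to be a power of~$2$.\bull

The next lemma rests on the theorem of Erd\H{o}s and Wagstaff~\cite{EW} on divisors of the form $q-1$. As we need $q+1$ instead, we include the argument.

\begin{lemma}\label{shift}
The upper density of the set of integers that have a divisor $d>B$ with $d\in\cE$ tends to $0$ as $B\to\infty$.
\end{lemma}
\prf By Lemma~\ref{cnt} the elements of $\cE$ not of the form $q+1$ have a convergent sum of reciprocals. So it suffices to consider divisors $q+1>B$. Let $\nu(m,t)$ be the number of prime factors of $m$ not exceeding $t$, counted with multiplicity, and let $\nu(m)=\nu(m,m)$. For fixed $0<\lambda<2$ we have \cite[Chapter~0]{HT}
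\begin{equation}\label{ht}
\sum_{m\le X}\lambda^{\nu(m,t)}\ll X(\log t)^{\lambda-1}\qquad(2\le t\le X).
\end{equation}
We also need the estimate
\begin{equation}\label{sieve}
\sum_{q+1\le t}2^{-\nu(q+1)}\ll t(\log t)^{-3/2}(\log\log t)^2.
\end{equation}
To prove it, note that only $O(t/\log^2t)$ integers up to $t$ have no prime factor $r>t^{1/\log\log t}$. In the other cases write $q+1=mr$ with such a prime~$r$. For given $m$, the upper bound sieve~\cite{HR} leaves $O(t(\log\log t)^2/(\varphi(m)\log^2t))$ possibilities for~$r$. Now~\eqref{sieve} follows from $\sum_{m\le t}2^{-\nu(m)}/\varphi(m)\ll(\log t)^{1/2}$.

Set $t_j=\exp(e^j)$ and let $t_{j-1}<x$. By~\eqref{ht} with $\lambda=1.3$, only $O(xe^{-j/25})$ integers $n\le x$ satisfy $\nu(n,t_j)>1.3j$. The number of the remaining $n\le x$ that have a divisor $q+1\in(t_{j-1},t_j]$ is at most $2^{1.3j}\Sigma$, where
$$
\Sigma=\sum_{\substack{(q+1)m\le x\\ t_{j-1}<q+1\le t_j}}2^{-\nu(q+1)-\nu(m,t_j)}.
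$$
If $t_j\le\sqrt x$, we sum first over $m$ by~\eqref{ht} and then over $q$ by~\eqref{sieve}. This gives $\Sigma\ll xe^{-j/2}\cdot j^2e^{-j/2}$. If $t_j>\sqrt x$, then $e^j$ has the order of $\log x$, and summing first over $q$ gives
$$
\Sigma\ll xj^2e^{-3j/2}\sum_{m\le x}\frac{2^{-\nu(m,t_j)}}{m}\ll xj^2e^{-j}.
$$
As $2^{1.3}<e$, the series $\sum_j(e^{-j/25}+j^22^{1.3j}e^{-j})$ converges. Summing over the $j$ with $t_j>B$ completes the proof.\bull

Let $B\ge10$ be an integer, let $0<\delta<1/4$, and let $x$ be large in terms of $B$ and~$\delta$. Set $y=(\log\log x)^2$. For $n\le x$ we always write
$$
n=hv,
$$
where all prime divisors of $h$ are at most $y$ and all prime divisors of $v$ exceed~$y$.

\begin{definition}\label{typ}
An integer $n\in(\sqrt x,x]$ is called typical if
\begin{enumerate}
\tm{T1} no divisor $d>B$ of $n$ belongs to $\cE$,
\tm{T2} $h\le y^B$ and $\tau(v)\le(\log x)^{4/5}$,
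\tm{T3} no prime divisor of $v$ divides $r-1$ for a prime divisor $r$ of $n$,
\tm{T4} $n$ has a prime divisor $p\in(x^\delta,x^{1/4}]$ such that $(p-1)/2$ is coprime to $n\cdot B!$.
\end{enumerate}
\end{definition}

By (T1), a prime greater than $B$ divides a typical $n$ at most once. In particular, $v$ is square-free. Also by (T1), a divisor of $n$ whose prime factors are at most $B$ divides~$B!$. By (T2) and (T4), the prime $p$ is a proper divisor of $v$, and
\begin{equation}\label{wbound}
h\tau(v)\le(\log x)^{9/10}.
\end{equation}

\begin{theorem}\label{density}
For every $\varepsilon>0$ one can choose $B$ and $\delta$ so that, for all large $x$, at most $\varepsilon x$ integers $n\le x$ are not typical.
\end{theorem}
\prf Condition (T1) is covered by Lemma~\ref{shift}. Since
$$
\sum_{n\le x}\log h\le x\sum_{q\le y}\frac{\log q}{q-1}\ll x\log y,
$$
the bound $h\le y^B$ fails $O(x/B)$ times. By the Hardy--Ramanujan theorem all but $o(x)$ integers have at most $1.1\log\log x$ prime factors, which gives the bound on $\tau(v)$.

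By the Brun--Titchmarsh inequality, the sum of $1/r$ over the primes $r\le x$ with $r\equiv1\pmod q$ is $O(\log\log x/q)$. Therefore the number of $n\le x$ that violate (T3) is $O(x\log\log x\sum_{q>y}q^{-2})=o(x)$.

Let $m$ be four times the product of the odd primes up to $B$. Let $\cP$ be the set of primes $p\in(x^\delta,x^{1/4}]$ with $p\equiv-1\pmod m$. For these primes $(p-1)/2$ is coprime to $B!$, and
$$
\sigma:=\sum_{p\in\cP}\frac1p=\frac{\log(1/(4\delta))}{\varphi(m)}+o(1).
$$
By the Tur\'an--Kubilius inequality, all but $O(x/\sigma)$ integers $n\le x$ have at least $\sigma/2$ prime divisors in~$\cP$. Suppose such an $n$ satisfies (T3) and violates (T4). Then there are at least $\sigma/2$ pairs $(p,q)$ with
$$
p\in\cP,\quad B<q\le y,\quad q\mid p-1,\quad pq\mid n.
$$
By the Brun--Titchmarsh inequality for the modulus $mq$, the total number of these pairs over all $n\le x$ is $O(x\sum_{q>B}\sigma/q^2)=O(x\sigma/B)$. So there are $O(x/B)$ such~$n$.

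The implied constants are absolute. It remains to choose $B$ large and then $\delta$ so small that $\sigma$ is large.\bull

In the rest of the paper $B$ and $\delta$ are fixed, $x$ is large, and $n$ is typical.

\section{Minimal transitive groups}\label{sec4}

A transitive group is called {\it minimal transitive} if it has no proper transitive subgroup. In this section we show that for typical degrees such a group is solvable apart from composition factors of bounded order.

\begin{lemma}\label{minimal}
Let $\Gamma$ be a minimal transitive group whose degree divides $n$. Then
\begin{enumerate}
\tm{1} every nonabelian composition factor of $\Gamma$ is a section of $\sym(B)$,
\tm{2} every prime divisor of $|\Gamma|$ divides $n\cdot B!$.
\end{enumerate}
\end{lemma}
\prf We prove (1) by induction on the degree. Let $L$ be a minimal normal subgroup of $\Gamma$, and let $K$ be the kernel of the action of $\Gamma$ on the $L$-orbits. A subgroup that contains $L$ and is transitive on the $L$-orbits is transitive, and so equals~$\Gamma$. It follows that $\Gamma/K$ is minimal transitive on the $L$-orbits. It also follows that $K/L$ lies in the Frattini subgroup of $\Gamma/L$, and hence is nilpotent. So we only have to treat the case $L=T_1\times\cdots\times T_k$, where the $T_i$ are isomorphic to a nonabelian simple group~$T$. Suppose that $T$ is not a section of $\sym(B)$.

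Let $\alpha$ be any point, and let $M$ be a maximal subgroup of $L$ containing $L_\alpha$. The index $d=|L:M|$ divides $n$, and $L$ induces on the cosets of $M$ a primitive group that is a direct power of~$T$. Hence $d>B$, and by (T1) this group is $\alt(d)$. Thus
$$
T\simeq\alt(d)\quad\text{and}\quad M\simeq\alt(d-1)\times\alt(d)^{k-1}.
$$
Assume that $L_\alpha\ne M$, and let $d'$ be the index of a maximal subgroup of $M$ containing $L_\alpha$. Then $d'\ge d-1$. If $d'\ge d$, the same argument shows that $\alt(d')$ is a quotient of $M$, so $d'=d$. Thus $d(d-1)$ or $d^2$ divides $n$, contrary to (T1). Consequently $L_\alpha=M$. This means that on each $L$-orbit one factor $T_i$ acts naturally and the others act trivially.

The group $\alt(d)$ has a proper transitive subgroup $Y$ whose conjugacy class is invariant under $\aut(\alt(d))=\sym(d)$. For prime $d$ take a Sylow $d$-subgroup, and for composite $d$ take the stabilizer of a nontrivial partition into classes of equal size. Let $Y_i\le T_i$ correspond to $Y$, and set $\widehat Y=Y_1\times\cdots\times Y_k$. Every $\Gamma$-conjugate of $\widehat Y$ is an $L$-conjugate, so $\Gamma=N_\Gamma(\widehat Y)L$. Since $\widehat Y$ and $L$ have the same orbits, $N_\Gamma(\widehat Y)$ is transitive. By minimality $\widehat Y$ is normal in $\Gamma$, which is impossible. This proves~(1).

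Let $q>B$ be a prime not dividing $n$. By (1) the group $\Gamma$ is $q$-solvable, so it has a Hall $q'$-subgroup \cite[Section~6.3]{Gor}. The index of this subgroup is coprime to the degree, so it is transitive and equals $\Gamma$. This proves~(2).\bull

\begin{theorem}\label{struct}
Let $\Gamma$ be a minimal transitive group of degree $n$, let $q$ be a prime divisor of $v$, and let $P$ be a Sylow $q$-subgroup of~$\Gamma$. Then
\begin{enumerate}
\tm{1} all orbits of $P$ have length $q$,
\tm{2} $\Gamma$ has a normal $q'$-subgroup $W$ such that $PW$ is normal in $\Gamma$.
\end{enumerate}
Moreover, $\Gamma$ has a Hall subgroup for the set of prime divisors of $v$, and this subgroup has a Sylow tower.
\end{theorem}
\prf Choose a maximal chain of block systems $\Sigma_0,\ldots,\Sigma_t$, where $\Sigma_0$ consists of singletons and $\Sigma_t=\{\Omega\}$. The stabilizer of a block of $\Sigma_i$ induces on the blocks of $\Sigma_{i-1}$ inside it a primitive group $G_i$ of some degree $d_i$, and $d_1\cdots d_t=n$. Let $K_i$ be the kernel of the action on $\Sigma_i$. Then $K_i/K_{i-1}$ embeds in a direct power of~$G_i$.

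If $d_i>B$, then $G_i$ does not contain $\alt(d_i)$ by Lemma~\ref{minimal}. So by (T1) the degree $d_i$ is prime and $G_i\le\AGL_1(d_i)$. Hence $q=d_i$ for exactly one $i$. By (T3), the prime $q$ does not divide $|G_j|$ for $j\ne i$, and no other prime divisor of $v$ divides $|G_i|$.

Thus $K_{i-1}$ and $\Gamma/K_i$ are $q'$-groups, while $K_i/K_{i-1}$ has a normal Sylow $q$-subgroup. This proves (2) with $W=K_{i-1}$. As $P\le K_i$, the stabilizer in $P$ of a block of $\Sigma_{i-1}$ has index at most~$q$. This stabilizer acts trivially on the block, because the group induced there embeds in the wreath product of the $q'$-groups $G_1,\ldots,G_{i-1}$. So the $P$-orbits have length at most $q$. None of them is a singleton, since $q$ divides the index of a point stabilizer in~$\Gamma$. This proves~(1).

By Lemma~\ref{minimal} the nonabelian composition factors of $\Gamma$ have orders coprime to $v$. So the required Hall subgroup $Q$ exists \cite[Section~6.3]{Gor}. The subgroups $Q\cap K_i$ form a Sylow tower of~$Q$.\bull

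\section{Proof of Theorem~\ref{semi}}\label{sec5}

The group $\Gamma$ in Theorem~\ref{struct} need not have an element of order $v$. We find one in its $2$-closure.

\begin{lemma}\label{close}
Let $P\le\sym(\Omega)$ be a $q$-group all of whose orbits have length $q$. Let $H\le\sym(\Omega)$ normalize $P$, and set $e=\gcd(q-1,|H|)$. Then $P^{(2)}$ contains an element $g$ with the same orbits as $P$ and with the following property. For every $\gamma\in H$ and every $P$-orbit, $\gamma^{-1}g\gamma$ coincides on this orbit with a power $g^u$ such that $u^e\equiv1\pmod q$.
\end{lemma}
\prf All point stabilizers of $P$ are normal subgroups of index $q$. Divide $\Omega$ into classes, putting two points in the same class if their stabilizers in $P$ coincide. For each class $\Delta$ the group $P^\Delta$ is semiregular of order $q$; we let it act trivially outside~$\Delta$. If $\alpha$ and $\beta$ lie in different classes, then $P_\beta$ is transitive on $\alpha^P$, so the $P$-orbit of $(\alpha,\beta)$ is $\alpha^P\times\beta^P$. It follows that $P^\Delta\le P^{(2)}$ for all~$\Delta$.

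The group $H$ permutes the groups $P^\Delta$ by conjugation. The stabilizer of $\Delta$ induces on $P^\Delta$ an automorphism group of order dividing~$e$. In each $H$-orbit of classes choose one class $\Delta$ and a generator of $P^\Delta$. For each of the other classes in this orbit choose as a generator an $H$-conjugate of that one. The product $g$ of all the chosen generators is as required.\bull

\begin{theorem}\label{cyclic}
Let $\Gamma$ be a minimal transitive group of degree $n$. Then $\Gamma^{(2)}$ contains a semiregular cyclic group $C$ of order $v$. For each prime divisor $q$ of $v$, the subgroup of order $q$ in $C$ has the same orbits as a Sylow $q$-subgroup of~$\Gamma$.
\end{theorem}
\prf Let $Q$ be the Hall subgroup from Theorem~\ref{struct}. We prove the following claim by induction on the order of a Hall subgroup $H$ of $Q$: the group $H^{(2)}$ contains pairwise commuting elements $z_q$, one for each prime divisor $q$ of $|H|$, such that $z_q$ has the same orbits as a Sylow $q$-subgroup of~$H$.

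Let $H\ne1$. Having a Sylow tower, $H$ is the semidirect product of a normal Sylow $q$-subgroup $P$ and a Hall subgroup $H_1$. By Theorem~\ref{struct} the orbits of $P$ have length $q$, and by (T3) we have $\gcd(q-1,|H_1|)=1$. So Lemma~\ref{close} gives an element $z_q\in P^{(2)}$ that has the same orbits as $P$ and commutes with $H_1$. The relation $\{(\alpha,\alpha^{z_q}):\alpha\in\Omega\}$ is $H_1$-invariant, so $z_q$ commutes with $H_1^{(2)}$ as well. The claim now follows from the induction hypothesis for $H_1$.

For $H=Q$ the elements $z_q$ generate a cyclic group $C$ of order~$v$. It is semiregular, because its elements of prime order have no fixed points.\bull

We can now prove Theorem~\ref{semi}. Given $\varepsilon>0$, choose $B$ and $\delta$ by Theorem~\ref{density}. A transitive $2$-closed group of typical degree $n$ contains a minimal transitive subgroup $\Gamma$, and hence contains the group $C\le\Gamma^{(2)}$ of Theorem~\ref{cyclic}. For large $x$ the number of orbits of $C$ is
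$$
h\le(\log\log x)^{2B}\le(\log\log n)^{\xi(n)}.
$$
So the exceptional degrees have upper density at most $\varepsilon$, and $\varepsilon$ is arbitrary.\bull

\section{Case of a uniform element}\label{sec6}

In this section $\cX$ is a primitive scheme of degree $n$, and $C\le\aut(\cX)$ is a semiregular cyclic group of order~$v$. For $1\ne z\in C$ denote by $\overline z$ the arithmetic mean of the generators of $\langle z\rangle$. We say that $z$ is {\it uniform} if
\begin{equation}\label{unif}
\pr\overline z=\frac1kA(S)
\end{equation}
for a relation $S$ of $\cX$ of valency~$k$. By~\eqref{prg}, the relation $S$ is then the union of the basis relations that contain a pair $(\alpha,\alpha^g)$ with $\langle g\rangle=\langle z\rangle$. In particular, $S$ is symmetric and irreflexive. It is a connected graph, so $k$ is a simple eigenvalue of $A(S)$.

Let $\theta_1,\ldots,\theta_s$ be the other nonzero eigenvalues of $A(S)$. Denote by $V_i$ the eigenspace of $\theta_i$, by $m_i$ its dimension, and by $c_i$ the trace of $z$ on it.

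\begin{lemma}\label{eigen}
Let $z$ be uniform. Then
\begin{enumerate}
\tm{1} $\theta_i$ and $c_i$ are integers, $V_i$ is defined over $\mQ$, and $C$ is faithful on $V_i$,
\tm{2} $m_i\theta_i=kc_i$ for all $i$, and $k+\sum_ic_i\theta_i=n$,
\tm{3} if $s\le1$, then $S$ is the complete graph.
\end{enumerate}
\end{lemma}
\prf Set $A=A(S)$. The orthogonal projection $F_i$ onto $V_i$ is a polynomial in $A$, so it lies in $\cA$. Therefore
$$
\tr(\overline zF_i)=\langle\pr\overline z,F_i\rangle=m_i\theta_i/k.
$$
The left-hand side is the mean of a character over the generators of $\langle z\rangle$, so it is rational. Hence the algebraic integer $\theta_i$ is an integer, and $V_i$ is defined over $\mQ$. The character of $C$ on $V_i$ is then rational, so $\tr(\overline zF_i)=c_i$. Since $(\alpha,\alpha^z)\in S$ for all $\alpha$, we have $\tr(Az)=n$. This proves~(2).

The rows $\alpha$ and $\beta$ of $F_i$ are equal if and only if $F_i(\alpha,\beta)$ equals the constant diagonal entry of~$F_i$. So equality of rows is an equivalence which is a relation of~$\cX$. It is not $\Omega\times\Omega$, because $V_i$ is orthogonal to the constant vectors. By primitivity the rows of $F_i$ are distinct, and so $C$ is faithful on $V_i$. This proves~(1).

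As $\tr A=0$, we have $s\ge1$. If $s=1$, then $A^2-\theta_1A$ is a multiple of the all-one matrix, and its diagonal entries equal~$k$. So any two nonadjacent vertices have the same neighbors. The complement of $S$ is thus an equivalence, and by primitivity it is~$1_\Omega$.\bull

The next lemma is purely arithmetic. It says that the equations in statement (2) are rarely solvable when the multiplicities are prescribed linear functions of a prime.

\begin{lemma}\label{count}
There is $\eta=\eta(\delta)>0$ such that the following holds for all large $x$. Let $N\le x^{1-\delta}$ and $2\le s\le\log x$ be positive integers. Let $a_i,b_i,c_i$, $1\le i\le s$, be integers of absolute value at most $x$ with $a_i\ge1$, $b_i\ge-a_i$ and $c_i\ne0$. Then there are at most $x^{1-\eta}/N$ primes $p\in(x^\delta,x/N]$ for which there exist an integer $k$ with $0<k<Np$ and distinct integers $\theta_1,\ldots,\theta_s\in[-x,x]$ such that, with $m_i=a_ip+b_i$,
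\begin{enumerate}
\tm{1} $m_i\theta_i=kc_i$ for all $i$,
\tm{2} $k+\sum_ic_i\theta_i=Np$,
\tm{3} $k^l+\sum_im_i\theta_i^l\equiv0\pmod p$ for all $l\ge1$.
\end{enumerate}
\end{lemma}
\prf Fix an integer $D>3/\delta$. We repeatedly use the fact that a nonzero integer of size $x^{O(1)}$ has $x^{o(1)}$ divisors.

Write $a_iX+b_i=g_iL_{j(i)}(X)$, where $g_i=\gcd(a_i,b_i)$ and $L_j=\alpha_jX+\beta_j$, $1\le j\le d$, are the distinct primitive polynomials that occur. Then $L_j(p)\ge p-1$. For $j\ne l$ the integer $r_{jl}=\alpha_j\beta_l-\alpha_l\beta_j$ is nonzero and is divisible by $\gcd(L_j(p),L_l(p))$.

Let the positive fraction $u_j/t_j$, in lowest terms, generate the additive group spanned by the numbers $c_i/g_i$ with $j(i)=j$. Then $u_j$ divides each of these $c_i$, so $u_j\le x$. By (1), the number $ku_j/(t_jL_j(p))$ is an integer. Hence $k$ is divisible by
$$
\lambda_j=\frac{t_jL_j(p)}{\gcd(u_j,L_j(p))}.
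$$
In particular $t_j\mid k$, so we may assume that $t_j\le x$. Let $\Lambda$ be the least common multiple of the $\lambda_j$. Every $\Lambda c_i/m_i$ is an integer, so $k/\Lambda$ divides $k$ and all the $\theta_i$. By (2),
\begin{equation}\label{divides}
k/\Lambda\quad\text{divides}\quad Np.
\end{equation}
Below we use that the product of several positive integers divides their least common multiple times the product of their pairwise greatest common divisors.\medskip

{\bf Case 1:} $d\ge D$. The numbers $L_j(p)/\gcd(u_j,L_j(p))$ divide $k\le x$. Therefore
$$
x^2\le\prod_{j\le D}L_j(p)\le x\prod_{j\le D}\gcd(u_j,L_j(p))\prod_{j<l\le D}\gcd(r_{jl},L_j(p)).
$$
One of the at most $D^2$ greatest common divisors on the right is at least $x^{1/D^2}$. So for some $j\le D$ the number $L_j(p)$ is divisible by a divisor $f\ge x^{1/D^2}$ of $u_j$ or of some $r_{jl}$, $l\le D$. There are $x^{o(1)}$ pairs $(j,f)$. As $L_j$ is primitive, each pair confines $p$ to one residue class modulo~$f$. Since $x/N\ge x^\delta\ge x^{1/D^2}$, the number of primes $p$ is at most $x^{1-1/D^2+o(1)}/N$.\medskip

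{\bf Case 2:} $d<D$. The quotient $\Lambda^{-1}\prod_jt_jL_j(p)$ is a divisor of the nonzero integer
$$
\prod_ju_j\prod_{j<l}t_jt_lr_{jl},
$$
which has size $x^{O(1)}$ and does not depend on $p$. Together with~\eqref{divides} this shows that
$$
k=\rho\,p^e\prod_jL_j(p),
$$
where $e\in\{0,1\}$ and $\rho$ belongs to a set of $x^{o(1)}$ positive rationals independent of~$p$. Fix $\rho$ and $e$. By (1) and (2),
$$
Np=\rho\,p^e\prod_jL_j(p)\cdot\Bigl(1+\sum_i\frac{c_i^2}{g_iL_{j(i)}(p)}\Bigr).
$$
The right-hand side is a polynomial in $p$ of degree $d+e$. If $d+e\ge2$, there are at most $D$ solutions.

Let $d=1$ and $e=0$. Then the numbers $\theta_i=\rho c_i/g_i$ do not depend on $p$. Neither does the nonzero integer $k_0=k-Np=-\sum_ic_i\theta_i$. Since $s\ge2$, we may assume that $\theta_1\ne k_0$. The polynomial
$$
F(X)=X(X-k_0)\prod_{i\ge2}(X-\theta_i)
$$
has no constant term, so (3) shows that $p$ divides $F(k)+m_1F(\theta_1)$. Modulo $p$ we have $F(k)\equiv0$ and $m_1\theta_1=kc_1\equiv k_0c_1$. Hence $p$ divides the fixed nonzero integer
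$$
k_0c_1(\theta_1-k_0)\prod_{i\ge2}(\theta_1-\theta_i),
$$
whose absolute value is at most $(2x)^{s+2}$. This leaves $O(\log^2x)$ primes.

Thus in Case 2 there are $x^{o(1)}$ primes in all. The lemma holds with $\eta=1/(2D^2)$.\bull

\begin{theorem}\label{uniform}
All but $o(x)$ typical integers $n$ have the following property. Let $\cX$ be a primitive scheme of degree $n$, let $C\le\aut(\cX)$ be a semiregular cyclic group of order $v$, and let $p>x^\delta$ be a prime divisor of~$n$. If $z\in C$ is a uniform element of order $p$ or $v$, then the graph $S$ in~\eqref{unif} is complete.
\end{theorem}
\prf Suppose that $n=Np$ is a counterexample, and set $v'=v/p$. The numbers $h$, $v'$ and $w=h\tau(v)=2h\tau(v')$ are determined by~$N$. By Lemma~\ref{eigen} we have $s\ge2$, and each $V_i$ is defined over~$\mQ$. By~\eqref{module} and~\eqref{wbound}, we also have $s\le w\le\log x$.

For a divisor $d$ of $v'$, let $\mu_i(d)$ and $\mu'_i(d)$ be the multiplicities in $V_i$ of the modules $\mQ(\zeta_d)$ and $\mQ(\zeta_{pd})$. Then $m_i=a_ip+b_i$, where
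$$
a_i=\sum_{d\mid v'}\varphi(d)\mu_i'(d)\quad\text{and}\quad b_i=\sum_{d\mid v'}\varphi(d)\bigl(\mu_i(d)-\mu_i'(d)\bigr).
$$
Here $b_i\ge-a_i$, and $a_i\ge1$ because $C$ is faithful on $V_i$. If $z$ has order $p$, then $c_i=b_i$. If $z$ has order $v$, then
$$
c_i=\sum_{d\mid v'}(-1)^{\nu(d)}\bigl(\mu_i(d)-\mu_i'(d)\bigr),
$$
where $\nu(d)$ is the number of prime factors of $d$. None of these formulas for $a_i$, $b_i$ and $c_i$ involves~$p$.

The multiplicities are obtained by distributing the $w$ summands in~\eqref{module} among the $V_i$ and a remainder. So for given $N$ the family of triples $(a_i,b_i,c_i)$ lies in a set that does not depend on $p$ and has at most $2(w+1)^w$ elements. By~\eqref{wbound} this number is $x^{o(1)}$.

We have $c_i\ne0$ and conditions (1) and (2) of Lemma~\ref{count} by Lemma~\ref{eigen}. Condition (3) holds because the integer matrix $A(S)^l$ has constant diagonal, so its trace is divisible by~$n$. Hence the number of counterexamples is at most
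$$
\sum_{N\le x^{1-\delta}}x^{o(1)}\,\frac{x^{1-\eta}}{N}=o(x),
$$
as required.\bull

\section{Proof of Theorem~\ref{main}}\label{sec7}

By Theorem~\ref{density} it suffices to prove the theorem for the typical integers $n$ that have the property in Theorem~\ref{uniform}. Let $\cX$ be a primitive vertex-transitive scheme of such a degree, and let $\Gamma$ be a minimal transitive subgroup of $\aut(\cX)$. By Theorem~\ref{cyclic} there is a semiregular cyclic group $C\le\Gamma^{(2)}\le\aut(\cX)$ of order~$v$. Let $p$ be the prime from (T4), and let $P$ be a Sylow $p$-subgroup of~$\Gamma$. Theorem~\ref{main} follows from Lemmas~\ref{nonnormal} and~\ref{normal} below. We keep this notation until the end of their proofs.

\begin{lemma}\label{twins}
Suppose that $P$ is not normal in $\Gamma$. Then $\Gamma$ has a normal subgroup $K\ne1$ such that any two points of one $K$-orbit are distinguished by at most $s^2n/p$ points, where $s$ depends only on~$B$.
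\end{lemma}
\prf Let $W$ be the normal $p'$-subgroup from Theorem~\ref{struct}. If $P$ centralized $W$, it would be characteristic in $PW$ and hence normal in $\Gamma$. So $[W,P]\ne1$.

We use standard facts on coprime action, the generalized Fitting subgroup and quasisimple groups \cite[Sections~24, 31 and~33]{Asch}. Suppose that $P$ centralizes $F^*(W)$. Then $[W,P]\le C_W(F^*(W))\le F^*(W)$, so $[W,P]=[W,P,P]=1$, which is false. Hence $[M,P]\ne1$, where $M$ is either $O_\ell(W)$ for a prime $\ell$, or the product of the components of~$W$. In both cases $M$ is normal in $\Gamma$. By Lemma~\ref{minimal}, either all prime divisors of $|M|$ are at most $B$, or $M$ is an $\ell$-group with $\ell>B$.

Let $H$ be the normal closure of $P$ in $\Gamma$, and set $K=[M,H]$. This is a nontrivial normal subgroup of $\Gamma$ contained in $M$, and it is generated by the conjugates of $[M,P]$. Since $[M,P]=[M,P,P]\le[K,H]$, we obtain
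\begin{equation}\label{perfect}
K=[K,H].
\end{equation}

The length of a $K$-orbit $\Delta$ divides $n$. By (T1), either $|\Delta|\le B!$, or $K^\Delta$ is cyclic of prime order $\ell$ dividing~$n$. So $K_{(\Delta)}$ is contained in at most $s=s(B)$ maximal normal subgroups of~$K$. Let $U$ be one of them. The order of $\aut(K/U)$ is either bounded in terms of $B$ or equal to $\ell-1$. By (T3) and (T4) it is not divisible by~$p$.

We claim that $U$ has at least $p$ conjugates in $\Gamma$. Otherwise the group $H$, being generated by $p$-elements, normalizes $U$ and acts trivially on $K/U$. This contradicts~\eqref{perfect}.

Now count the pairs $(\Delta',U')$, where $\Delta'$ is a $K$-orbit, $U'$ is conjugate to $U$, and $K_{(\Delta')}\le U'$. Each $\Delta'$ occurs at most $s$ times, and all $U'$ occur equally often. So the proportion of the orbits $\Delta'$ with $K_{(\Delta')}\le U$ is at most $s/p$. There are at most $s$ choices for $U$, so all orbits $\Delta'$ except a proportion $s^2/p$ satisfy $K_{(\Delta)}K_{(\Delta')}=K$. For these orbits $K_{(\Delta')}$ is transitive on $\Delta$, and so no point of $\Delta'$ distinguishes two points of~$\Delta$.\bull

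\begin{lemma}\label{nonnormal}
If $P$ is not normal in $\Gamma$, then $\cX$ has rank $2$.
\end{lemma}
\prf By Lemmas~\ref{twins} and~\ref{dominant} there is a basis relation $S$ of valency $k\ge(1-\kappa)n$, where $\kappa=h\tau(v)s^2/p$. We have $\varphi(v)\ge v/\tau(v)$. So (T4) and~\eqref{wbound} give, for large $x$,
\begin{equation}\label{small}
\kappa h^2<\frac{\varphi(v)}{2v}\le\frac12.
\end{equation}

Let $\alpha_1,\ldots,\alpha_h$ be representatives of the $C$-orbits. For each $i$, at most $\kappa n$ elements $g\in C$ satisfy $(\alpha_i,\alpha_i^g)\notin S$. By~\eqref{small} we have $h\kappa n<\varphi(v)$. So $C$ has a generator $z$ with $(\alpha_i,\alpha_i^z)\in S$ for all~$i$. Since $C$ is abelian, $f_S(z)=1$.

Let $g$ be any generator of $C$. By Corollary~\ref{galois} and~\eqref{prg},
$$
\langle\pr g,\pr g\rangle=\langle\pr z,\pr z\rangle=n/k<2.
$$
Every number $f_R(g)$ is a multiple of $1/h$, and $k_R\le\kappa n$ for $R\ne S$. If $f_R(g)>0$ for some $R\ne S$, then~\eqref{prg} and~\eqref{small} give $\langle\pr g,\pr g\rangle\ge1/(\kappa h^2)>2$, a contradiction. So $\pr g=A(S)/k$ for all generators $g$, and $z$ is uniform. By Theorem~\ref{uniform} the basis relation $S$ is the complete graph.\bull

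\begin{lemma}\label{normal}
If $P$ is normal in $\Gamma$, then $\cX$ has rank $2$.
\end{lemma}
\prf By Lemma~\ref{minimal} and (T4), the number $\gcd(p-1,|\Gamma|)$ divides $2$. Apply Lemma~\ref{close} with $H=\Gamma$. We obtain $g\in\aut(\cX)$ with the same orbits as $P$ such that every $\Gamma$-conjugate of $g$ coincides with $g$ or $g^{-1}$ on each of these orbits.

Let $t$ be a nonzero residue modulo $p$, and let the basis relation $R$ contain some pair $(\alpha,\alpha^{g^t})$. Since $\Gamma$ is transitive, for each point $\beta$ the relation $R$ contains $(\beta,\beta^{g^t})$ or $(\beta,\beta^{g^{-t}})$. In the second case it also contains $(\beta^{g^t},\beta)$, because $g$ is an automorphism. So all pairs $(\beta,\beta^{g^t})$ lie in $T_t=R\cup R^*$. By~\eqref{prg},
$$
X_t:=\pr\frac{g^t+g^{-t}}{2}=\frac{A(T_t)}{k_t},
$$
where $k_t$ is the valency of $T_t$. Thus $\langle X_t,X_{t'}\rangle$ equals $n/k_t$ if $T_t=T_{t'}$, and $0$ otherwise.

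By Corollary~\ref{galois} this inner product does not change when $t$ and $t'$ are multiplied by the same nonzero residue. Hence all $k_t$ are equal. Moreover, if $e$ is the number of distinct relations $T_t$, then each of them occurs for exactly $(p-1)/e$ values of~$t$. Let $S$ be their union. The mean of the $X_t$ is then $A(S)/(ek_1)$.

An element $z\in C$ of order $p$ has the same orbits as $P$ by Theorem~\ref{cyclic}. Hence $\sum_{t\ne0}z^t=\sum_{t\ne0}g^t$, and $\pr\overline z$ is the mean of the $X_t$. So $z$ is uniform, and $S$ is complete by Theorem~\ref{uniform}. In particular,
$$
ek_1=n-1.
$$

Since $v\ne p$, the group $C$ has an element $z'$ of prime order $q\ne p$. The number of points $\alpha$ with $(\alpha,\alpha^{z'})\in T_t$ equals $k_1\langle X_t,\pr z'\rangle$. Corollary~\ref{galois}, applied with integers $u\equiv1\pmod q$, shows that this number does not depend on~$t$. As $z'$ has no fixed points, $e$ divides $n$. Therefore $e=1$, and $S=R\cup R^*$ for a single basis relation~$R$.

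Suppose that $R\ne R^*$. Then $R$ is a doubly regular tournament, and its eigenvalues other than the valency are $(-1\pm\sqrt{-n})/2$. The corresponding projections $F$ and $\overline F$ have entries in $\mQ(\sqrt{-n})$. So the algebraic integer $\tr(z'F)$ lies in $\mQ(\sqrt{-n})\cap\mQ(\zeta_q)$. This intersection is $\mQ$, because $p$ ramifies in the first field and not in the second. Hence
$$
2\tr(z'F)=\tr(z'F)+\tr(z'\overline F)=\tr z'-1=-1,
$$
which is impossible. Thus $R=R^*$ and $\cX$ has rank~$2$.\bull

It remains to deduce Corollary~\ref{graphs}. The coherent closure of a vertex-transitive graph is a vertex-transitive scheme, and its rank exceeds $2$ unless the graph is complete or empty. The scheme of a doubly regular tournament is primitive of rank~$3$. So the first assertions follow from Theorem~\ref{main}. Statements (1) and (2) follow from the description of imprimitive strongly regular and distance-regular graphs \cite[Section~1.3 and Theorem~4.2.1]{BCN}.\bull

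\begin{thebibliography}{99}

\bibitem{AC}
M.~Anagnostopoulou-Merkouri and P.~J.~Cameron, \emph{Association schemes with given stratum dimensions: on a paper of Peter M. Neumann}, {\tt arXiv:2208.04049}.

\bibitem{Asch}
M.~Aschbacher, \emph{Finite group theory}, 2nd ed., Cambridge University Press, 2000.

\bibitem{Bab}
L.~Babai, \emph{On the order of uniprimitive permutation groups}, Ann. of Math. \textbf{113} (1981), 553--568.

\bibitem{BCN}
A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier, \emph{Distance-regular graphs}, Springer, 1989.

\bibitem{CGJ}
P.~J.~Cameron, M.~Giudici, G.~A.~Jones, W.~M.~Kantor, M.~H.~Klin, D.~Maru\v{s}i\v{c} and L.~A.~Nowitz, \emph{Transitive permutation groups without semiregular subgroups}, J. London Math. Soc. \textbf{66} (2002), 325--333.

\bibitem{CNT}
P.~J.~Cameron, P.~M.~Neumann and D.~N.~Teague, \emph{On the degrees of primitive permutation groups}, Math. Z. \textbf{180} (1982), 141--149.

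\bibitem{CMP}
G.~Chen, M.~Muzychuk and I.~Ponomarenko, \emph{The Schur--Wielandt theory for central S-rings}, {\tt arXiv:1505.01352}.

\bibitem{DM}
J.~D.~Dixon and B.~Mortimer, \emph{Permutation groups}, Springer, 1996.

\bibitem{DMMN}
E.~Dobson, A.~Malni\v{c}, D.~Maru\v{s}i\v{c} and L.~A.~Nowitz, \emph{Minimal normal subgroups of transitive permutation groups of square-free degree}, Discrete Math. \textbf{307} (2007), 373--385.

\bibitem{DS}
E.~Dobson and P.~Spiga, \emph{Cayley numbers with arbitrarily many distinct prime factors}, {\tt arXiv:1509.05221}.

\bibitem{EP}
P.~Erd\H{o}s and P.~P.~P\'alfy, \emph{On the orders of directly indecomposable groups}, Discrete Math. \textbf{200} (1999), 165--179.

\bibitem{EW}
P.~Erd\H{o}s and S.~S.~Wagstaff, Jr., \emph{The fractional parts of the Bernoulli numbers}, Illinois J. Math. \textbf{24} (1980), 104--112.

\bibitem{Gor}
D.~Gorenstein, \emph{Finite groups}, Harper \& Row, 1968.

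\bibitem{HR}
H.~Halberstam and H.-E.~Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem{HT}
R.~R.~Hall and G.~Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{Mar}
D.~Maru\v{s}i\v{c}, \emph{On vertex symmetric digraphs}, Discrete Math. \textbf{36} (1981), 69--81.

\bibitem{NS}
S.~R.~Nelson and E.~Swartz, \emph{Character theoretic techniques for nonabelian partial difference sets}, {\tt arXiv:2507.23039}.

\bibitem{PV}
I.~Ponomarenko and A.~Vasil'ev, \emph{On non-abelian Schur groups}, {\tt arXiv:1310.4460}.

\bibitem{Ry}
G.~Ryabov, \emph{Classification of abelian Schur groups I, II}, {\tt arXiv:2602.14215} and {\tt arXiv:2605.18356}.

\bibitem{Sch}
I.~Schur, \emph{Zur Theorie der einfach transitiven Permutationsgruppen}, S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl. (1933), 598--623.

\bibitem{ST}
E.~Swartz and G.~Tauscheck, \emph{Restrictions on parameters of partial difference sets in nonabelian groups}, {\tt arXiv:2006.00353}.

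\bibitem{W64}
H.~Wielandt, \emph{Finite permutation groups}, Academic Press, 1964.

\bibitem{W69}
H.~Wielandt, \emph{Permutation groups through invariant relations and invariant functions}, Lecture Notes, Ohio State University, 1969.

\end{thebibliography}
\end{document}
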